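\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{remark}[theorem]{Remark}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[A Short Proof of the Fishburn Congruences]{A Short Proof of the Congruences for the Fishburn Numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\xi(n)$ be the $n^{th}$ Fishburn number. Andrews and Sellers proved that if $p$ is prime and $i<p$ exceeds the least nonnegative residue modulo $p$ of every pentagonal number, then
$$
\xi(pn+i)\equiv 0 \pmod{p}
$$
for all $n\geq 0.$ We give a short, self-contained proof: Euler's proof of the pentagonal number theorem is stopped after $N$ steps, where $N$ is a power of $p,$ and the remainder is reduced modulo $p.$
\end{abstract}

\maketitle

\section{Introduction}
\label{intro}
The Fishburn numbers $\xi(n)$ are the coefficients in the expansion
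\begin{equation}
\label{genfn}
\sum_{n=0}^\infty \xi(n)q^n = \sum_{n=0}^\infty (1-q;1-q)_n = 1+q+2q^2+5q^3+15q^4+53q^5+\cdots,
\end{equation}
where $(A;q)_n=\prod_{j=0}^{n-1}(1-Aq^j).$ Among the objects they count are interval orders, ascent sequences and Stoimenow diagrams \cite[Sequence A022493]{Sl}.

Andrews and Sellers \cite{AS} found congruences for these numbers modulo half of all primes. The first few state that, for all $n\geq 0,$
\begin{align}
\xi(5n+3) &\equiv \xi(5n+4)\equiv 0 \pmod{5}, \label{mod5}\\
\xi(7n+6) &\equiv 0 \pmod{7}, \label{mod7}\\
\xi(11n+8) &\equiv \xi(11n+9)\equiv \xi(11n+10)\equiv 0 \pmod{11}. \label{mod11}
\end{align}
Their proof dissects the partial sums of $\sum (q;q)_n,$ a method developed further by Garvan \cite{G}, Straub \cite{St}, Ahlgren and Kim \cite{AK}, and Ahlgren, Kim and Lovejoy \cite{AKL}. Guerzhoy, Kent and Rolen \cite{GKR} gave a different proof using the $p$--adic properties of $L$--values. All of these proofs depend on Zagier's ``strange identity'' \cite{Z}, which matches the expansion of $\sum (q;q)_n$ at a root of unity with the asymptotic expansion of a partial theta function.

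The proof given here needs no strange identity, roots of unity, derivatives, asymptotic expansions or Bernoulli numbers. It uses one telescoping sum and the congruence $(1-q)^p\equiv 1-q^p \pmod p.$ The telescoping sum is Euler's. What appears to be new is the observation that, modulo $p,$ the remainder in Euler's argument displays the Fishburn numbers directly.

Section \ref{background} contains the two lemmas we need, and the theorem of Andrews and Sellers is stated and proved in Section \ref{MainThm}. Section \ref{powers} is a supplement showing that the same lemmas also give the known extension to prime powers. We close with two questions.

\section{Background Lemmas}
\label{background}

For $k\in\mathbb Z,$ denote the $k^{th}$ pentagonal number by
$$
\omega(k)=k(3k-1)/2.
$$
We work in $\mathbb Z[[q]],$ and we always write $x=1-q.$ For $N\geq 0,$ let
\begin{equation}
\label{FN}
F_N=\sum_{n=0}^\infty x^{Nn}(x^{N+1};x)_n.
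\end{equation}
Every factor $1-x^j$ is divisible by $q,$ so the $n^{th}$ term is divisible by $q^n.$ Hence $F_N$ is a well-defined power series in $q,$ and its terms may be regrouped freely. By (\ref{genfn}), $F_0=\sum_{n\geq0}\xi(n)q^n.$

The first lemma is the recurrence by which Euler proved the pentagonal number theorem \cite{E} (see \cite{A}). It also underlies Zagier's identity. We include the proof, since our series are expanded about $x=1$ rather than $x=0.$

\begin{lemma}
\label{lemma1}
For $N\geq 0,$
$$
(1-x^N)F_N = 1-x^{2N+1}-x^{3N+2}(1-x^{N+1})F_{N+1}.
$$
\end{lemma}

\begin{proof}
Let $u_n$ be the $n^{th}$ term of (\ref{FN}). Then $u_0=1$ and $u_{n+1}=x^N(1-x^{N+n+1})u_n,$ so
\begin{align*}
(1-x^N)F_N
&= 1+\sum_{n=0}^\infty (u_{n+1}-x^Nu_n)\\
&= 1-x^{2N+1}\sum_{n=0}^\infty x^{(N+1)n}(x^{N+1};x)_n\\
&= 1-x^{2N+1}\left(1+x^{N+1}(1-x^{N+1})F_{N+1}\right).
\end{align*}
In the last step we separated the term $n=0$ and took the factor $x^{N+1}(1-x^{N+1})$ out of the others.
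\end{proof}

Applying the recurrence $N$ times gives a partial sum of the pentagonal series.

\begin{lemma}
\label{lemma2}
For $N\geq 0,$
\begin{equation}
\label{key}
\sum_{k=1-N}^{N}(-1)^k x^{\omega(k)} = (-1)^{N-1}x^{N(3N+1)/2}(1-x^N)F_N.
\end{equation}
\end{lemma}

\begin{proof}
Call the right side $R_N.$ Both sides are $0$ when $N=0.$ Note that $\omega(-N)=N(3N+1)/2,$ and that
$$
\omega(-N)+2N+1=\omega(N+1),\qquad \omega(-N)+3N+2=\omega(-N-1).
$$
Multiplying Lemma \ref{lemma1} by $(-1)^Nx^{\omega(-N)}$ therefore gives
$$
R_{N+1}-R_N=(-1)^Nx^{\omega(-N)}+(-1)^{N+1}x^{\omega(N+1)}.
$$
These are the two terms that the left side gains when $N$ becomes $N+1.$
\end{proof}

Lemma \ref{lemma2} has well-known relatives, none of which we use. Its terminating counterpart, with $-N$ in place of $N$ in (\ref{FN}), is equivalent to an identity of Shanks \cite{Sh} and to Morton's formula \cite{M} for the colored Jones polynomial of the trefoil (cf. \cite{H}). In knot theory it is a familiar idea to recover $F_0$ by specializing the color $N$ \cite{HL}; it is used in \cite{C} to prove strange identities for torus knots.

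\section{The Main Theorem}
\label{MainThm}

As in \cite{AS}, let $S(p)$ be the set of least nonnegative residues of the pentagonal numbers modulo $p,$ and let
$$
T(p)=\left\{ i\in\mathbb Z \,\vert\, \max S(p)<i\leq p-1\right\}.
$$
Thus $S(5)=\{0,1,2\}$ and $T(5)=\{3,4\}.$

\begin{theorem}[Andrews and Sellers]
\label{mainthm}
Let $p$ be a prime and let $i\in T(p).$ Then
$$
\xi(pn+i)\equiv 0\pmod p
$$
for every $n\geq 0.$
\end{theorem}

\begin{remark}
Taking $p=5,7,11$ gives (\ref{mod5})--(\ref{mod11}). Since $24\omega(k)+1=(6k-1)^2,$ the set $T(p)$ contains $p-1$ whenever $-23$ is a quadratic nonresidue modulo $p.$ This accounts for half of all primes \cite[Section 4]{AS}.
\end{remark}

\begin{proof}[Proof of Theorem \ref{mainthm}]
The set $T(2)$ is empty, so $p$ is odd. Put $m=pn+i,$ and choose $N=p^t>m$ with $t\geq1.$ All series in this proof have their coefficients reduced modulo $p.$ Then
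$$
x^N=(1-q)^N=1-q^N.
$$
Thus, up to an error $O(q^N),$ we may replace $x^N$ by $1.$ This turns each term of $F_N$ into the corresponding term of $F_0.$ It also turns $x^{N(3N+1)/2}$ into $1,$ because $(3N+1)/2$ is an integer. The remaining factor on the right of (\ref{key}) is $(-1)^{N-1}(1-x^N)=q^N.$ Hence
$$
\sum_{k=1-N}^{N}(-1)^k(1-q)^{\omega(k)} = q^NF_0+O(q^{2N}).
$$
Since $m<N,$ we may compare coefficients of $q^{N+m}$ to obtain
\begin{equation}
\label{formula}
\xi(m)\equiv(-1)^{m+1}\sum_{k=1-N}^{N}(-1)^k\binom{\omega(k)}{N+m}\pmod p.
\end{equation}

We finish, as in \cite{AS}, with the simplest case of Lucas's theorem. Write $\omega(k)=ap+s$ with $s\in S(p).$ Every exponent occurring in
$$
(1-q)^{\omega(k)}=(1-q^p)^a(1-q)^s
$$
is congruent to one of $0,1,\dots,s$ modulo $p,$ whereas $N+m\equiv i \pmod p$ and $s<i<p.$ So every binomial coefficient in (\ref{formula}) is divisible by $p.$
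\end{proof}

\section{Congruences Modulo Prime Powers}
\label{powers}

It is natural to ask whether this approach also reaches the later improvements of Theorem \ref{mainthm}. For a prime $p\geq5,$ let $S^*(p)$ be the set of least nonnegative residues modulo $p$ of those $\omega(k)$ for which $p\nmid 6k-1.$ This is $S(p)$ with the residue of $-1/24$ removed. The next theorem is due to Garvan \cite{G} for $r=1$ and to Straub \cite[Theorem 1.2]{St} in general. It too follows from Lemma \ref{lemma2}.

\begin{theorem}
\label{powerthm}
Let $p\geq5$ be a prime and let $1\leq j\leq p-1-\max S^*(p).$ Then, for all $r,n\geq1,$
$$
\xi(p^rn-j)\equiv0\pmod{p^r}.
$$
\end{theorem}

\begin{remark}
Formula (\ref{formula2}) below is a finite analogue of the expression for $\xi(m)$ by $L$--values in \cite[Section 2]{GKR}. The divisibility of its terms is proved by means of Kummer's theorem in \cite{GKR, St}; we check it directly.
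\end{remark}

\begin{proof}[Proof of Theorem \ref{powerthm}]
Put $m=p^rn-j\geq1.$ Since $h\binom Nh=N\binom{N-1}{h-1},$ we may choose a power $N$ of $p$ so large that $p^r$ divides $\binom Nh$ for $1\leq h\leq m.$ Then $p^r\mid N,$ and $x^N=1$ in the ring $\mathbb Z[[q]]/(p^r,q^{m+1}).$

For $1\leq k\leq N,$ pair the terms of (\ref{key}) with indices $k$ and $k-N.$ Their signs are opposite, and $\omega(k-N)=\omega(k)+Nd_k,$ where $d_k=(3N+1)/2-3k$ is an integer. Dividing by $1-x^N$ in the integral domain $\mathbb Z[[q]],$ where $x$ is a unit, we get
$$
x^{N(3N+1)/2}F_N=\sum_{k=1}^N(-1)^kx^{\omega(k)}\,\frac{1-x^{Nd_k}}{1-x^N}.
$$
Each fraction is a Laurent polynomial in $x^N$ with integer coefficients, and its value at $x^N=1$ is $d_k.$ Thus $F_0=\sum_{k=1}^N(-1)^kd_kx^{\omega(k)}$ in the quotient ring above. As $2d_k\equiv1-6k\pmod{p^r},$ the coefficients of $q^m$ give
\begin{equation}
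\label{formula2}
2\xi(m)\equiv(-1)^{m+1}\sum_{k=1}^N(-1)^k(6k-1)\binom{\omega(k)}{m}\pmod{p^r}.
\end{equation}

To see that $p^r$ divides every term, note that $m+j=p^rn,$ so
\begin{equation}
\label{binom}
\binom{\omega(k)}{m}\prod_{h=1}^j\bigl(\omega(k)+h-p^rn\bigr)
=\binom{\omega(k)}{m+j}\prod_{h=1}^j(m+h)\equiv0\pmod{p^r}.
\end{equation}
If $p\nmid 6k-1,$ the bound on $j$ makes each factor $\omega(k)+h-p^rn$ prime to $p,$ and so $p^r$ divides $\binom{\omega(k)}m.$

If $p\mid 6k-1,$ we need only show that $p^{r-1}$ divides $\binom{\omega(k)}m,$ and we may assume $r\geq2.$ From $24\omega(k)+1=(6k-1)^2$ we have $\omega(k)\equiv(p^2-1)/24\pmod{p^2}.$ The factors $\omega(k)+h-p^rn$ are therefore congruent modulo $p^2$ to $j$ consecutive integers lying strictly between $0$ and $p^2.$ Since $j<p,$ their product is not divisible by $p^2,$ and (\ref{binom}) completes the proof.
\end{proof}

\section{Conclusion}
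The argument suggests two questions, which we do not settle here.

\begin{itemize}
\item Straub \cite{St} expects Theorem \ref{powerthm} to account for all congruences of the form $\xi(an+b)\equiv0.$ The proof of (\ref{formula}) is valid for every odd prime $p$ and every $m<N,$ whatever the residue of $m.$ Can this formula be used to rule out further congruences?

\vskip .1in

\item Can (\ref{formula}) be explained in terms of interval orders or ascent sequences? This would give a combinatorial proof of Theorem \ref{mainthm}.
\end{itemize}

\end{document}
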